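\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Score sequence asymptotics]
{An elementary proof of the asymptotics of score sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolesnik showed that the number $S_n$ of tournament score sequences
of length $n$ is asymptotic to $e^\lambda N_n/n$, where $N_n$ is the
$n$th Erd\H{o}s--Ginzburg--Ziv number and
$\lambda=\sum_{k\ge1}N_k/(k4^k)$. We give a short proof that assumes
only Landau's theorem and Stirling's formula. It rests on the
observation that $S_n$ and $N_n$ count the solutions of the same
inequality, on a path and on a cycle. No lattice paths, cycle lemma
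or limit theory for infinitely divisible sequences are needed. The
proof also gives a relative error of $O(1/n)$, and the limiting
distribution of the number of irreducible subscores.
\end{abstract}

\maketitle

\section{Introduction}\label{S_intro}

In a {\it tournament}, each pair among $n$ teams plays one game,
and there are no draws. Sorting the teams' numbers of wins gives the
{\it score sequence} $s_1\le\cdots\le s_n$. We write $S_n$ for the
number of sequences that arise in this way, with $S_0=1$.

Moser \cite{Mos71} conjectured that $n^{5/2}S_n/4^n$ has a positive
limit. This ratio was bounded from below by Winston and Kleitman
\cite{WK83}, and from above by Kim and Pittel \cite{KP00}. The
conjecture was settled by Kolesnik \cite{Kol23}, who expressed the
answer in terms of the number $N_n$ of $n$-element subsets of
$\{1,\ldots,2n-1\}$ with sum divisible by $n$. Put
\[
\lambda=\sum_{k=1}^\infty\frac{N_k}{k4^k}.
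\]
The main theorem of \cite{Kol23} states that
$S_n\sim e^\lambda N_n/n$. We give a simpler proof, which comes with
an error term.

\begin{thm}\label{T_main}
The constant $\lambda$ is finite, and
\[
S_n=\frac{N_n}{n}\left(e^\lambda+O(1/n)\right).
\]
\end{thm}

The proof in \cite{Kol23} combines three earlier results. The first
is the recurrence
\begin{equation}\label{E_rec}
nS_n=\sum_{k=1}^n N_kS_{n-k},
\end{equation}
conjectured by Hanna \cite{A000571} and proved by Claesson, Dukes,
Frankl\'in and Stef\'ansson \cite{CDFS23}. The second is an exact
formula for $N_n$ (see Alekseyev \cite{Ale08}), which goes back to
von Sterneck. The third is a limit theorem for infinitely divisible
sequences, taken from Hawkes and Jenkins \cite{HJ78} or Embrechts and
Hawkes \cite{EH82}.

The closest work to ours, and the simplest earlier proof that we know
of, is that of Bassan, Donderwinkel and Kolesnik \cite{BDK24}. They
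quote the second and third results, and shorten the proof of
\eqref{E_rec}. To do so, they combine a lemma on renewal sequences
with a bijection for cyclic shifts of lattice bridges, which is
inverted by balancing the area around a sawtooth path and applying
Raney's cycle lemma. There is also a much longer proof of Moser's
conjecture using random walks, by Donderwinkel and Kolesnik
\cite{DK24}.

The proof below assumes none of the three results. Two observations
keep it short.

First, $S_n$ and $N_n$ both count integer sequences with minimum $0$
that satisfy $2h_i\le h_{i-1}+h_{i+1}+1$, in one case on a path with
zero boundary values, and in the other on a cycle. The inequality
is automatic at a zero, so these sequences can be cut and
glued at their zeros. A single cut proves \eqref{E_rec}. All that
remains of the cycle lemma is the fact that a periodic sequence has a
minimum. See Section~\ref{S_loops}.

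Second, the trivial bound $S_n\le N_n$ makes the limit theory
unnecessary. Inserting this bound into \eqref{E_rec} gives
$S_n=O(N_n/n)$, and inserting that bound in turn gives
Theorem~\ref{T_main}. See Section~\ref{S_proofs}. The one estimate
that we need for $N_n$ takes a few lines, and is proved in
Appendix~\ref{A_tech}.

\subsection{Moser's conjecture}

Theorem~\ref{T_main} and the estimate for $N_n$ in Lemma~\ref{L_tech}
immediately give the following.

\begin{corollary}\label{C_main}
We have
\[
\frac{n^{5/2}S_n}{4^n}=\frac{e^\lambda}{2\sqrt\pi}+O(1/n).
\]
\end{corollary}

The limit is evaluated in \cite{Kol23} as $0.392\ldots$, the value
predicted by Tak\'acs \cite{Tak86}.

\subsection{Irreducible subscores}

Let $S_{n,m}$ count the score sequences of length $n$ with $m$
{\it irreducible subscores}, meaning that
$s_1+\cdots+s_k=\binom k2$ for exactly $m$ values of
$k\in\{1,\ldots,n\}$. The limit of $S_{n,m}/S_n$ is found in
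\cite{Kol23} by means of two further theorems, due to Alexander and
Berger \cite{AB16} and to Chover, Ney and Wainger \cite{CNW73}.
Our argument replaces these as well.

\begin{corollary}\label{C_irr}
Uniformly in $m\ge1$,
\[
\frac{S_{n,m}}{S_n}=m(1-e^{-\lambda})^{m-1}e^{-2\lambda}+O(m/n).
\]
\end{corollary}

\subsection{Acknowledgments}

Several ingredients come from earlier work. The description of $S_n$
by an inequality on a path is recorded in \cite{A000571}, and the
injection behind $S_n\le N_n$ appears in \cite{WK83}. The idea of
shifting cyclically is Kleitman's (see \cite{Mos71,BDK24}), and our
cut is in essence the bijection of \cite{CDFS23,BDK24}. What we add is
the description of $N_n$ on a cycle, in which the inverse map is
evident. This description is an instance of a standard computation
in chip-firing, that of the Jacobian of a cycle; see, e.g., Brauner,
Glebe and Perkinson \cite{BGP19}. Splitting a convolution at its
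midpoint and averaging over roots of unity are classical devices.
General results on recurrences of the form \eqref{E_rec} can be found
in \cite{HJ78,EH82} and Omey \cite{Ome95}.

\section{Profiles and loops}\label{S_loops}

Landau's theorem \cite{Lan53} states that integers
$s_1\le\cdots\le s_n$ form a score sequence if and only if the numbers
\[
h_i=s_1+\cdots+s_i-\binom i2,\qquad 0\le i\le n,
\]
are non-negative and $h_n=0$. Since $s_i=h_i-h_{i-1}+i-1$, the
condition $s_i\le s_{i+1}$ reads
\begin{equation}\label{E_h}
2h_i\le h_{i-1}+h_{i+1}+1.
\end{equation}
We consider two kinds of solutions.
\begin{itemize}
\item A {\it profile} of length $n\ge0$ is a sequence
$(h_0,\ldots,h_n)$ of non-negative integers, with $h_0=h_n=0$, that
satisfies \eqref{E_h} for $0<i<n$.
\item A {\it loop} of length $n\ge1$ is a sequence $(h_i)_{i\in\Z}$ of
integers, with minimum $0$, that satisfies $h_{i+n}=h_i$ and
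\eqref{E_h} for all $i$.
\end{itemize}
We do not identify a loop with its shifts, and $n$ need not be its
least period. By Landau's theorem, there are $S_n$ profiles of
length $n$.

\begin{lemma}\label{L_loops}
There are $N_n$ loops of length $n$.
\end{lemma}

For instance, the $S_4=4$ profiles of length $4$ are $00000$,
$00110$, $01100$ and $01110$. The $N_4=9$ loops are obtained by
repeating $0000$, one of the four rotations of $0011$, or one of the
four rotations of $0111$.

\begin{proof}
Subsets $\{t_1<\cdots<t_n\}$ of $\{1,\ldots,2n-1\}$ correspond
bijectively to multisets $\{t_j-j+1:1\le j\le n\}$ of $n$ elements
from $\{1,\ldots,n\}$. Write $d_i+1$ for the multiplicity of $i$.
Then $\sum_jt_j=\binom n2+\sum_ii(d_i+1)=n^2+\sum_iid_i$, so $N_n$
counts the lists of integers $d_1,\ldots,d_n\ge-1$ with
\begin{equation}\label{E_d}
\sum_{i=1}^nd_i=0,\qquad \sum_{i=1}^nid_i\equiv0\pmod n.
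\end{equation}

We show that these lists are the second differences of loops.
Extend any list of $n$ integers $d_i\ge-1$ periodically, and consider
the equations
\[
h_{i-1}-2h_i+h_{i+1}=d_i,\qquad i\in\Z.
\]
Note that $d_i\ge-1$ is then the same as \eqref{E_h}. Each choice of
$h_0,h_1\in\Z$ determines an integer solution, which has period $n$ if
and only if $(h_n,h_{n+1})=(h_0,h_1)$. By telescoping,
\[
\sum_{i=1}^nd_i=(h_{n+1}-h_n)-(h_1-h_0),\qquad
\sum_{i=1}^nid_i=n(h_{n+1}-h_n)-(h_n-h_0),
\]
so this happens if and only if $\sum d_i=0$ and
$\sum id_i=n(h_1-h_0)$. Thus an integer solution of period $n$ exists
exactly when \eqref{E_d} holds. It is unique up to an additive
constant, which is fixed by requiring the minimum to be $0$.
\end{proof}

For a non-negative sequence, \eqref{E_h} holds automatically wherever
$h_i=0$. Therefore, cutting a profile at a zero gives two profiles,
and joining two profiles at a shared endpoint gives a profile.
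Likewise, repeating a profile of positive length periodically gives a
loop, and one period of a loop, read from a zero, is a profile.

\begin{lemma}\label{L_rec}
For $n\ge1$, we have $S_n\le N_n$ and
$nS_n=\sum_{k=1}^nN_kS_{n-k}$.
\end{lemma}

\begin{proof}
Periodic repetition is an injection from profiles to loops, so
$S_n\le N_n$.

There are $nS_n$ ways to choose a profile $h$ of length $n$ and a mark
$j\in\{1,\ldots,n\}$. Cut at the first index $k\ge j$ with $h_k=0$,
and close up the first piece, with its origin at the mark. This
gives a loop $g_i=h_{(i+j)\bmod k}$ of length $k$ and a profile
$(h_k,\ldots,h_n)$ of length $n-k$.

Conversely, given a loop $g$ of length $k$ and a profile of length
$n-k$, let $r$ be the first index in $\{0,\ldots,k-1\}$ with $g_r=0$.
Join $(g_r,\ldots,g_{r+k})$ to the front of the profile to form $h$,
and mark $j=k-r$.

In both constructions, $(h_j,\ldots,h_k)=(g_0,\ldots,g_{k-j})$, and
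the only zero in this list is its last entry. So each construction
recovers the cutting point of the other, and they are mutually
inverse.
\end{proof}

\section{Proofs}\label{S_proofs}

\begin{proof}[Proof of Theorem~\ref{T_main}]
Let $a_n=S_n/4^n$ and $b_n=N_n/4^n$. By Lemma~\ref{L_rec} and
Lemma~\ref{L_tech} below, for $n\ge1$,
\[
0<a_n\le b_n=\frac{1+O(1/n)}{2\sqrt\pi\,n^{3/2}}.
\]
Hence $\sum a_k$, $\sum b_k$ and $\lambda$ are finite, and
\begin{equation}\label{E_ratio}
b_{n-k}/b_n=1+O(k/n),\qquad\text{uniformly for }0\le k\le n/2.
\end{equation}
In terms of $A(x)=\sum_{k\ge0}a_kx^k$ and $B(x)=\sum_{k\ge1}b_kx^k$,
the recurrence in Lemma~\ref{L_rec} says that $xA'=AB$. As $A(0)=1$,
integrating $A'/A=B/x$ over $(0,1)$ gives
\[
\sum_{k\ge0}a_k=A(1)=e^\lambda.
\]

Now split the recurrence at its midpoint:
\begin{equation}\label{E_split}
\frac{na_n}{b_n}
=\sum_{0\le k\le n/2}a_k\frac{b_{n-k}}{b_n}
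+\sum_{1\le k<n/2}b_k\frac{a_{n-k}}{b_n}.
\end{equation}
The ratios on the right are uniformly bounded, by \eqref{E_ratio} and
$a_{n-k}\le b_{n-k}$. So both sums are $O(1)$, that is,
\begin{equation}\label{E_order}
na_n=O(b_n).
\end{equation}
In particular, $\sum ka_k<\infty$. Subtracting $e^\lambda=\sum a_k$
from \eqref{E_split}, we get
\begin{equation}\label{E_err}
\left|\frac{na_n}{b_n}-e^\lambda\right|
\le\sum_{0\le k\le n/2}a_k\left|\frac{b_{n-k}}{b_n}-1\right|
+\sum_{k>n/2}a_k
+\sum_{1\le k<n/2}b_k\frac{a_{n-k}}{b_n}.
\end{equation}
The terms of the first two sums are $O(ka_k/n)$, by \eqref{E_ratio}
and by $k>n/2$, respectively. Those of the third are $O(b_k/n)$, by
\eqref{E_order} and \eqref{E_ratio}. The total is $O(1/n)$, which
proves the theorem, since $na_n/b_n=nS_n/N_n$.
\end{proof}

\subsection{Irreducible subscores}

The same estimate gives the limiting distribution.

\begin{proof}[Proof of Corollary~\ref{C_irr}]
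Let $F(x)=\sum_{n\ge1}S_{n,1}(x/4)^n$. Cutting a profile at all of its
zeros shows that $F^m=\sum_{n\ge1}S_{n,m}(x/4)^n$ and $A=1/(1-F)$.
Hence $F(1)=1-e^{-\lambda}$, and $xA'=AB$ becomes $xF'=(1-F)B$. It
follows that
\[
x(F^m)'=m(F^{m-1}-F^m)B.
\]
The coefficients $c_k$ of $F^{m-1}-F^m$ satisfy $|c_k|\le a_k$. So
$\sum_{k<n}c_kb_{n-k}/b_n$, split as in \eqref{E_split}, differs from
$\sum_{k\ge0}c_k=(1-e^{-\lambda})^{m-1}e^{-\lambda}$ by at most the
right side of \eqref{E_err}. Therefore
\[
\frac{nS_{n,m}}{N_n}
=m\sum_{k=0}^{n-1}c_k\frac{b_{n-k}}{b_n}
=m(1-e^{-\lambda})^{m-1}e^{-\lambda}+O(m/n).
\]
To finish, divide by $nS_n/N_n=e^\lambda+O(1/n)$.
\end{proof}

\appendix

\section{An estimate}\label{A_tech}

\begin{lemma}\label{L_tech}
We have
\[
N_n=\frac1n\binom{2n-1}{n}+O(2^n)
=\frac{4^n}{2\sqrt\pi\,n^{3/2}}\left(1+O(1/n)\right).
\]
\end{lemma}

\begin{proof}
As in the proof of Lemma~\ref{L_loops}, $N_n$ counts the multisets of
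$n$ elements from $\{1,\ldots,n\}$ whose sum plus $\binom n2$ is
divisible by $n$. Averaging over the $n$th roots of unity,
\[
N_n=\frac1n\sum_{\omega^n=1}\omega^{\binom n2}\,
[z^n]\prod_{i=1}^n\frac1{1-\omega^iz}.
\]
If $\omega$ has order $n/q$, then the product is $(1-z^{n/q})^{-q}$,
in which $z^n$ has coefficient $\binom{2q-1}{q}$. The root $\omega=1$
gives the main term. For every other root $q\le n/2$, so the
coefficient is at most $2^n$. This proves the first equality. The
second follows from Stirling's formula, in the form
$2\binom{2n-1}{n}=\binom{2n}{n}=4^n(\pi n)^{-1/2}(1+O(1/n))$.
\end{proof}

\end{document}
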